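\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\ssa}{\mathsf{A}}
\newcommand{\ssd}{\mathsf{D}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\ff}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\HYP}{HYP}

\title{On the number of perfect Delone polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Delone polytope of a lattice is called perfect if only one quadric passes through its vertices. These polytopes describe the extreme rays of the hypermetric cone, and every lattice that has one is rigid. They are classified up to dimension $7$, and several infinite series are known.

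In this paper we find the order of growth of their number. We prove that there are $\exp(\Theta(n^2\log n))$ affine types of $n$-dimensional perfect Delone polytopes, and that the same estimate holds for the number of extreme rays of the hypermetric cone on $n$ points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Empty spheres are among the oldest tools in the geometry of lattices. Usually an empty sphere can be deformed into many empty ellipsoids through the same lattice points. The exceptional spheres that allow no such deformation give the \emph{perfect} (or \emph{extreme}) Delone polytopes, an inhomogeneous counterpart of the perfect forms of Voronoi. They were studied by Erdahl \cite{Erd} and, in connection with finite metric spaces, by Deza, Grishukhin, and Laurent; see \cite{DL}.

Apart from the segment there are only three perfect Delone polytopes of dimension at most $7$. Computer searches produce many more in the next dimensions \cite{DER}, and there are several infinite series and general constructions \cite{Dut05,EOR,Gri,DR}. To our knowledge, the rate at which their number grows has not been determined. For perfect forms the analogous question was studied by Bacher \cite{Bac} and van Woerden \cite{vW}.

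Let $N_n$ be the number of $n$-dimensional perfect Delone polytopes up to affine equivalence. Complete definitions are given in Section \ref{sec:defs}, and all logarithms are natural. Our main result is the following.

\begin{thm}\label{thm:main}
As $n\to\infty$,
$$\Big(\frac1{14}-o(1)\Big)n^2\log n\;\le\;\log N_n\;\le\;\big(3+o(1)\big)n^2\log n.$$
\end{thm}

The result has a counterpart for metrics. The \emph{hypermetric cone} $\HYP_n$ consists of all vectors $(d_{ij})_{1\le i<j\le n}$ such that
$$\sum_{i<j}b_ib_jd_{ij}\le0\qquad\text{for all }b\in\zz^n\text{ with }\sum_i b_i=1.$$
It is polyhedral by \cite{DGL}. Let $R_n$ be the number of its extreme rays.

\begin{thm}\label{thm:hyp}
As $n\to\infty$,
$$\Big(\frac1{14}-o(1)\Big)n^2\log n\;\le\;\log R_n\;\le\;\big(3+o(1)\big)n^2\log n.$$
\end{thm}

The argument for the lower bounds resembles an idea that Garber \cite{Gar} used for the Voronoi conjecture. After a small perturbation of a lattice, the vertex set of each new Delone polytope is a subset of the vertex set of an old one. Hence one highly degenerate polytope controls the Delone polytopes of all perturbations at once. In \cite{Gar} the degenerate polytopes are known, and they supply information about the perturbations. Our argument runs in the opposite direction. A perfect polytope has at most $2^n$ vertices, so it controls a limited number of small point configurations. We construct far more configurations on empty ellipsoids than that, and each of them has to be controlled by some perfect polytope.

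The main obstacle is that the controlling polytope may have lower dimension than the configuration, so that it sees only a projection. We use the upper bound to show that most configurations keep a positive fraction of their dimension, and then we restore the lost dimensions by two explicit operations.

Note that $N_n$ counts polytopes and not pairs of a polytope and a lattice. One polytope can be a Delone polytope of many lattices, and such repetitions do not contribute to our lower bound.

The paper is organized as follows. Section \ref{sec:defs} contains definitions and earlier results. In Section \ref{sec:pert} we relate perturbations of empty ellipsoids to perfect polytopes, and in Section \ref{sec:oper} we describe the operations that raise the dimension. The upper bound is obtained in Section \ref{sec:upper}, and the configurations are constructed in Section \ref{sec:lattices}. Section \ref{sec:main} completes the proofs of both theorems, and Section \ref{sec:concl} collects some consequences and questions.

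\section{Lattices, empty ellipsoids, and perfect polytopes}\label{sec:defs}

In this section we fix the terminology and recall what is known in small dimensions.

By a \emph{lattice} $\Lambda\subset\rr^n$ we mean any translate of a discrete subgroup $L$ of rank $n$, so $L=\Lambda-\Lambda$. A subset \emph{generates} $\Lambda$ if its affine combinations with integer coefficients are exactly the points of $\Lambda$. A \emph{quadratic function} is a real polynomial of degree at most $2$.

\begin{defin}
The \emph{Erdahl cone} $\cE(\Lambda)$ consists of the quadratic functions that are nonnegative on $\Lambda$. For $f\in\cE(\Lambda)$ let $Z(f)$ be the set of zeros of $f$ in $\Lambda$. We call $f$ \emph{spanning} if $f\ne0$ and $Z(f)$ affinely spans $\rr^n$, and \emph{definite} if its quadratic part is positive definite.
\end{defin}

\begin{defin}
If $f\in\cE(\Lambda)$ is spanning and definite, then $D=\conv Z(f)$ is a \emph{Delone polytope} of $\Lambda$. Its vertex set is $Z(f)$, because these points lie on an ellipsoid. The polytope $D$ is \emph{perfect} if every quadratic function vanishing on $Z(f)$ is a multiple of $f$.
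\end{defin}

Thus a Delone polytope here is taken with respect to some Euclidean metric, the one given by $f$. For a perfect polytope this metric is unique up to scaling.

The first values of $N_n$ are known. We quote them for context only.

\begin{thm}[Erdahl \cite{Erd}; Deza and Dutour \cite{DD}; Dutour Sikiri\'c \cite{Dut17}]
We have $N_1=1$, $N_2=N_3=N_4=N_5=0$, $N_6=1$, and $N_7=2$.
\end{thm}

In dimension $8$, a list of $27$ examples is given in \cite{DER}. The proofs below use the following two classical facts.

\begin{lemma}\label{lem:classical}
A Delone polytope of $\zz^n$ has at most $2^n$ vertices, and its volume is at most $1$.
\end{lemma}

\begin{proof}
Let $D=\conv Z(f)$. If two vertices were congruent modulo $2$, then their midpoint would be a lattice point with $f<0$.

For nonzero $v\in\zz^n$, the affine function $f(x)-f(x-v)$ is not constant. It is nonpositive on $D$ and nonnegative on $D+v$. So the integer translates of $D$ have disjoint interiors.
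\end{proof}

\section{Perturbations of empty ellipsoids}\label{sec:pert}

In this section we show that every spanning configuration on an empty ellipsoid is controlled by a perfect polytope. We perturb an ellipsoid by adding a small multiple of another equation to its own, as is also done in \cite[Sect.~3]{Gar}, which follows \cite{Val}. In our setting the ellipsoid may degenerate into a cylinder. The description of cylinders and extreme rays is due to Erdahl \cite{Erd}, and we include the short proofs.

\begin{lemma}\label{lem:cylinder}
Let $f\in\cE(\Lambda)$ be spanning, let $K$ be the kernel of its quadratic part, and let $\pi\colon\rr^n\to\rr^n/K\cong\rr^m$ be the projection. Then $m\ge1$, the set $\pi(\Lambda)$ is a lattice, and $f=\bar f\circ\pi$ with a spanning definite function $\bar f\in\cE(\pi(\Lambda))$.
\end{lemma}

\begin{proof}
Write $f=q+\lambda+c$, where $q$ is a quadratic form and $\lambda$ is linear. For $x\in\Lambda$ and $v\in L$ we have $q(v)=\lim_{k\to\infty}f(x+kv)/k^2\ge0$. Hence $q$ is positive semidefinite.

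Let $v\in K$. For each real $t$ choose $r_t$ from a fixed bounded set so that $tv+r_t\in\Lambda$. Then $0\le f(tv+r_t)=f(r_t)+t\lambda(v)$ for all $t$, so $\lambda(v)=0$. Therefore $f=\bar f\circ\pi$ with $\bar f$ definite. Since $f$ is nonzero and has a zero, $m\ge1$.

Choose coordinates in which $\bar f(y)=|y|^2-\rho^2$. The set $\pi(Z(f))$ spans $\rr^m$, so there is $\delta>0$ such that every vector $v$ satisfies $|\langle z,v\rangle|\ge\delta|v|$ for some $z\in\pi(Z(f))$. If $v\in\pi(L)$ is nonzero, then $0\le\bar f(z\pm v)=|v|^2\pm2\langle z,v\rangle$ gives $|v|\ge2\delta$. Thus $\pi(L)$ is discrete.
\end{proof}

We call $\conv Z(\bar f)$ the \emph{base} of $f$. It is a Delone polytope of $\pi(\Lambda)$.

\begin{lemma}\label{lem:perturb}
Let $f\in\cE(\Lambda)$ be spanning, and let $h$ be a quadratic function that vanishes on $Z(f)$. Then $h=\bar h\circ\pi$ for a quadratic function $\bar h$, and $f+\varepsilon h\in\cE(\Lambda)$ whenever $|\varepsilon|$ is small enough.
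\end{lemma}

\begin{proof}
Since $\pi(L)$ has rank $m$, the group $L\cap K$ spans $K$. If $v\in L\cap K$, then $Z(f)+v=Z(f)$. So the affine function $h(x+v)-h(x)$ vanishes on $Z(f)$, and hence everywhere. A polynomial with period $v$ is constant along $v$, and therefore $h=\bar h\circ\pi$.

On $Z(\bar f)$ both $\bar f$ and $\bar h$ vanish. On the rest of $\pi(\Lambda)$ we have $\bar f(y)\ge c(1+|y|^2)$ and $|\bar h(y)|\le C(1+|y|^2)$ with positive constants $c$ and $C$. Any $|\varepsilon|\le c/C$ works.
\end{proof}

\begin{lemma}\label{lem:extreme}
A spanning function $f\in\cE(\Lambda)$ lies on an extreme ray of $\cE(\Lambda)$ if and only if its base is perfect.
\end{lemma}

\begin{proof}
Suppose that $f$ is extreme and $\bar h$ vanishes on $Z(\bar f)$. By Lemma \ref{lem:perturb}, both functions $f\pm\varepsilon\,\bar h\circ\pi$ belong to $\cE(\Lambda)$ for small $\varepsilon$. So $\bar h$ is a multiple of $\bar f$.

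Conversely, suppose that the base is perfect and $f=f_1+f_2$ with $f_i\in\cE(\Lambda)$. Each $f_i$ vanishes on $Z(f)$. By Lemma \ref{lem:perturb} it comes from a quadratic function vanishing on $Z(\bar f)$, so it is a multiple of $f$.
\end{proof}

\begin{lemma}\label{lem:control}
Let $S\subset\Lambda$ affinely span $\rr^n$, and suppose that $S\subset Z(f)$ for some nonzero $f\in\cE(\Lambda)$. Then there is an affine surjection $\pi\colon\rr^n\to\rr^m$ with $m\ge1$ such that $\pi(\Lambda)$ is a lattice and $\pi(S)$ consists of vertices of one perfect Delone polytope of $\pi(\Lambda)$.
\end{lemma}

\begin{proof}
The functions of $\cE(\Lambda)$ that vanish on $S$ form a nonzero face of $\cE(\Lambda)$. This face is a closed convex cone without lines, so it has an extreme ray, which is also an extreme ray of $\cE(\Lambda)$. Apply Lemmas \ref{lem:cylinder} and \ref{lem:extreme} to a function on this ray.
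\end{proof}

\section{Some operations on perfect polytopes}\label{sec:oper}

The two operations of this section turn a perfect polytope into a larger one. Both are variants of known constructions: symmetrization was used by Grishukhin \cite{Gri}, and gluing with a half-cube by Dutour Sikiri\'c and Rybnikov \cite{DR}. We need exact control of the dimension, so we give complete proofs.

We say that a perfect polytope $D$ \emph{embeds} in a perfect polytope $D'$ if some injective affine map sends all vertices of $D$ to vertices of $D'$. A Delone polytope of $\Lambda$ is \emph{symmetric} if the reflection in the center of its ellipsoid preserves $\Lambda$.

Throughout the section, $D$ is an $m$-dimensional perfect Delone polytope of $\Lambda=s+L$ with vertex set $W$. We choose coordinates so that its function is $f(x)=|x|^2-\rho^2$.

\subsection{Symmetrization}

\begin{lemma}\label{lem:sym}
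The polytope $D$ embeds in a symmetric perfect Delone polytope of dimension $m$ or $m+1$.
\end{lemma}

\begin{proof}
Consider the lattice
$$\Lambda'=\{(x,z):\ z\in\zz,\ x\in(1-2z)s+L\}\subset\rr^{m+1}$$
and the functions $g_a(x,z)=f(x)+az(z-1)$. The lattice and all these functions are invariant under $(x,z)\mapsto(-x,1-z)$. The layers $z=0$ and $z=1$ are copies of $\Lambda$ and $-\Lambda$, so $g_a\ge0$ on them. On the other layers $z(z-1)\ge2$, and hence $g_a\in\cE(\Lambda')$ for $a=\rho^2/2$.

Let $a$ be the least nonnegative number with $g_a\in\cE(\Lambda')$. The function $g_a$ is spanning because it vanishes on $W\times\{0\}$ and $(-W)\times\{1\}$.

If $a=0$, then by Lemma \ref{lem:cylinder} the projection of $\Lambda'$ to $\rr^m$ is a lattice on which $f\ge0$. This lattice is symmetric about the origin and contains $\Lambda$. The zeros of $f$ in it include $W$, so they form a symmetric perfect Delone polytope.

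If $a>0$, then $g_a$ is definite. It has a zero with $z\notin\{0,1\}$, since otherwise Lemma \ref{lem:perturb} with $h=z(z-1)$ would allow us to decrease $a$. Let $h$ be any quadratic function vanishing on $Z(g_a)$. As $D$ is perfect,
$$h(x,z)=\lambda f(x)+z\big(\varphi(x)+\gamma z\big)$$
with an affine function $\varphi$. Vanishing on $(-W)\times\{1\}$ forces $\varphi\equiv-\gamma$, so $h-\lambda g_a=(\gamma-\lambda a)z(z-1)$. The additional zero gives $\gamma=\lambda a$. Thus $\conv Z(g_a)$ is perfect.
\end{proof}

\subsection{Gluing with a root lattice}

\begin{lemma}\label{lem:pairs}
For every $k\ge5$ there are a discrete subgroup $M\subset\rr^k$ of rank $k$ and vectors $u,g$ with $2g\in M$ that have the following property. Let $Y_0$ and $Y_1$ be the sets of shortest vectors in $u+M$ and $u+g+M$, and let $\rho_0$ and $\rho_1$ be their lengths. Then $\rho_0<\rho_1$, the set $Y_0$ affinely spans $\rr^k$, and every quadratic function that vanishes on $Y_0$ and is constant on $Y_1$ is a multiple of $|y|^2-\rho_0^2$.
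\end{lemma}

\begin{proof}
We use the description of the cosets of root lattices from \cite[Ch.~4]{CS}.

For even $k$ take $M=\ssd_k$, $u=(1,0,\ldots,0)$, and $g=(\frac12,\ldots,\frac12)$. Then $Y_0=\{\pm e_i\}$, and $Y_1$ consists of the vectors $(\pm\frac12,\ldots,\pm\frac12)$ with an odd number of minus signs. So $\rho_0^2=1<k/4=\rho_1^2$. A quadratic function vanishing on $Y_0$ has the form
$$\mu(|y|^2-1)+\sum_{i<l}c_{il}y_iy_l.$$
For $k\ge5$ the functions $1$ and $y_iy_l$ are pairwise orthogonal on $Y_1$. Hence the function is constant on $Y_1$ only if all $c_{il}$ are zero.

For odd $k$ take $M=\ssa_k$ in the hyperplane $\sum y_i=0$ of $\rr^{k+1}$. Let $[j]$ be the coset whose shortest vectors are the orthogonal projections of the $0/1$-vectors with $j$ ones; their squared length is $j(k+1-j)/(k+1)$. Choose $u\in[1]$ and $g\in[\frac{k+1}2]$. Then $u+g\in[j]$ for $j=\frac{k+3}2$. We have $2\le j\le k-1$, so $\rho_0<\rho_1$.

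The set $Y_0$ is the vertex set of a simplex with barycentric coordinates $b_i=y_i+\frac1{k+1}$. So a quadratic function vanishing on $Y_0$ has the form $h=\sum_{i<l}c_{il}b_ib_l$; we set $c_{li}=c_{il}$. On $Y_1$ we have $b_i=t_i-\theta$, where $\theta=\frac{j-1}{k+1}$ and $t$ runs over the $0/1$-vectors with $j$ ones.

Suppose that $h$ is constant on $Y_1$. Take distinct indices $i,i',l,l'$ and fix $j-2$ ones outside of them. Place one further $1$ in $\{i,i'\}$ and one in $\{l,l'\}$. The alternating sum of $h$ over these four points gives
$$c_{il}+c_{i'l'}=c_{il'}+c_{i'l}.$$
It follows that $a_i=\frac12(c_{il}+c_{il'}-c_{ll'})$ does not depend on $l$ and $l'$, and that $c_{il}=a_i+a_l$. Therefore $h=\sum a_ib_i(1-b_i)$. On $Y_1$ this equals $2\theta\sum a_it_i$ plus a constant, so all $a_i$ coincide. Thus $h$ is a multiple of $\sum b_i^2-1=|y|^2-\rho_0^2$.
\end{proof}

\begin{lemma}\label{lem:glue}
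If $D$ is symmetric and $k\ge5$, then $D$ embeds in a perfect Delone polytope of dimension $m+k$.
\end{lemma}

\begin{proof}
Take the data from Lemma \ref{lem:pairs} and scale $D$ so that $\rho^2=\rho_1^2-\rho_0^2$. Symmetry means that $2s\in L$. Hence
$$\Lambda'=\big(\Lambda\times(u+M)\big)\cup\big(L\times(u+g+M)\big)$$
is a lattice. In both parts the least distance to the origin is $\rho_1$. It is attained exactly on
$$W'=(W\times Y_0)\cup(\{0\}\times Y_1).$$
So $\conv W'$ is a Delone polytope of $\Lambda'$, and $W'$ contains a translate of $W$.

Let $h$ vanish on $W'$, and write $h=h_1(x)+h_2(y)+B(x,y)$ with $B$ bilinear. For $x,x'\in W$ and $y,y'\in Y_0$, the alternating sum of the four values of $h$ shows that $B(x-x',y-y')=0$. Therefore $B=0$. After moving a constant from $h_1$ to $h_2$, we may assume that $h_1$ vanishes on $W$ and $h_2$ vanishes on $Y_0$.

Now $h_1=\lambda(|x|^2-\rho^2)$ because $D$ is perfect. Vanishing on $\{0\}\times Y_1$ means that $h_2=\lambda\rho^2$ on $Y_1$. By Lemma \ref{lem:pairs} we get $h_2=\mu(|y|^2-\rho_0^2)$, and the value on $Y_1$ gives $\mu=\lambda$. Thus $\conv W'$ is perfect.
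\end{proof}

Lemmas \ref{lem:sym} and \ref{lem:glue} together give the statement that we need.

\begin{lemma}\label{lem:embed}
Every perfect Delone polytope of dimension at most $n$ embeds in a perfect Delone polytope of dimension exactly $n+6$. \qed
\end{lemma}

\section{Perfect polytopes as facets}\label{sec:upper}

Here we bound $N_n$ from above. We represent perfect polytopes as facets of auxiliary lattice polytopes and count the facets by volume. A volume argument of this kind was used for perfect forms in \cite{vW}.

\begin{lemma}\label{lem:facets}
An $r$-dimensional polytope $\Pi$ with vertices in $\zz^r$ has at most $(r+1)!\,\vol\Pi$ facets.
\end{lemma}

\begin{proof}
Fix $r+1$ affinely independent vertices. Every facet misses at least one of them. The pyramids with a given apex over the facets that miss it have disjoint interiors, and each has volume at least $1/r!$.
\end{proof}

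\begin{lemma}\label{lem:upper}
There is a constant $C$ such that $N_n\le\exp(3n^2\log n+Cn^2)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $D=\conv Z(f)$ be a perfect Delone polytope of $\zz^n$. Choose a simplex of largest volume among those spanned by vertices of $D$. After a translation its vertices are $0,v_1,\ldots,v_n$. Let $A$ be the matrix with columns $v_i$, and let $V=|\det A|$. By Lemma \ref{lem:classical}, $V\le n!$.

Acting by $\mathrm{GL}_n(\zz)$, we may assume that $A$ is in Hermite normal form. That is, $A$ is upper triangular with positive diagonal entries $d_j$, and the entries above $d_j$ lie in $[0,d_j)$. The number of such matrices with determinant at most $n!$ is
\begin{equation}\label{eq:hnf}
\sum_{d_1\cdots d_n\le n!}\ \prod_{j=1}^nd_j^{\,j-1}\le(n!)^{n+1}\prod_{k=2}^{n+1}\zeta(k)<3\,(n!)^{n+1}.
\end{equation}

Now fix $A$. By Cramer's rule and the choice of the simplex, all vertices of $D$ belong to the set $X=\zz^n\cap A[-1,1]^n$. Let $\nu(x)\in\rr^r$, where $r=n(n+3)/2$, be the vector of all monomials $x_i$ and $x_ix_j$ with $i\le j$. Put $\Pi=\conv\nu(X)$. Quadratic functions on $\rr^n$ correspond to affine functions on $\rr^r$. No nonzero quadratic function vanishes at all the points $0$, $\pm v_i$, and $v_i+v_j$ with $i<j$. These points lie in $X$, so $\Pi$ has dimension $r$.

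The affine function corresponding to $f$ is nonnegative on $\Pi$. Since $D$ is perfect, the set $\nu(Z(f))$ spans the hyperplane where this function vanishes. So $D$ defines a facet of $\Pi$. The facet determines $D$, because the vertices of $D$ are the points of $X$ that $\nu$ maps to it.

We have $\nu(Ay)=\hat A\nu(y)$, where $\hat A$ is the direct sum of $A$ and its symmetric square. Hence $|\det\hat A|=V^{n+2}$. Since $\nu([-1,1]^n)\subset[-1,1]^r$, we get $\vol\Pi\le2^rV^{n+2}$. Lemma \ref{lem:facets} and \eqref{eq:hnf} now give
$$N_n\le3\,(n!)^{2n+3}\,2^r\,(r+1)!.$$
It remains to note that $\log n!\le n\log n$ and $\log(r+1)!\le n^2\log n+O(n^2)$.
\end{proof}

\section{Lattices $\Lambda_\ell$}\label{sec:lattices}

Our next goal is a large family of configurations on empty ellipsoids. We obtain them from superlattices of $\ssa_n$ of prime index, using the averaging method familiar from the Minkowski--Hlawka theorem; see \cite{Loe}. The Delone simplices that appear have relative volume about $n^{n/2}$. Explicit simplices of comparable volume were found earlier by Santos, Sch\"urmann, and Vallentin \cite{SSV}.

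Let $n$ be large. By Bertrand's postulate we can fix a prime $p$ with
$$(n/18)^{n/2}\le p\le2\,(n/18)^{n/2},\qquad\text{so that}\qquad\log p=\frac n2\log n+O(n).$$
Let $H$ be the hyperplane $\sum x_i=1$ in $\rr^{n+1}$, and let $\Lambda_0=H\cap\zz^{n+1}$. This lattice is generated by the set $\Delta=\{e_0,\ldots,e_n\}$ of standard basis vectors. The function
$$f_0(x)=|x|^2-1=\sum_ix_i(x_i-1),\qquad x\in H,$$
is definite and nonnegative on $\Lambda_0$, and its zeros in $\Lambda_0$ are exactly the points of $\Delta$.

Let $U=\{a\in\ff_p^{n+1}:\sum a_i=0\}$. By a \emph{line} we mean a one-dimensional subspace of $U$. There are at least $p^{n-1}$ lines, and a subspace of codimension $k$ contains at most a fraction $p^{-k}$ of them. For a line $\ell$ put
$$\Lambda_\ell=\{x\in H:\ px\in\zz^{n+1}\text{ and }(px\bmod p)\in\ell\}.$$
This is a lattice that contains $\Lambda_0$ with index $p$.

We will use the following observation twice. Let $y\colon H\to\rr^m$ be an affine map with $y(\Lambda_\ell)\subset\zz^m$. Then
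\begin{equation}\label{eq:cong}
\sum_{i=0}^na_i\,y(e_i)\equiv0\pmod p\qquad\text{for all }a\in\ell.
\end{equation}
Indeed, lift $a$ to an integer vector with zero sum. Then $e_0+a/p\in\Lambda_\ell$, and the value of $y$ at this point is $y(e_0)+\frac1p\sum a_iy(e_i)$.

\subsection{Typical lines}

Put $q=\lfloor\sqrt n/5\rfloor$.

\begin{defin}
A line $\ell$ is \emph{typical} if it satisfies two conditions.
\begin{enumerate}
\item The function $f_0$ is positive on $\Lambda_\ell\setminus\Lambda_0$.
\item No nonconstant affine function with integer values on $\Lambda_\ell$ maps $\Delta$ into $\{0,\ldots,q-1\}$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{lem:typical}
The fraction of typical lines tends to $1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
If (1) fails for $\ell$, then $\ell$ is spanned by the reduction of a vector $v\in\zz^{n+1}$ with $\sum v_i=p$ and $|v|\le p$. Such a vector is determined by its last $n$ coordinates. The unit ball in $\rr^n$ has volume at most $(2\pi e/n)^{n/2}$, so for large $n$ the number of these vectors is at most
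$$(2\pi e/n)^{n/2}\,(p+\sqrt n/2)^n\le2\,(2\pi e/n)^{n/2}p^n\le4\,(2\pi e/18)^{n/2}p^{n-1}.$$
This is $o(p^{n-1})$ because $2\pi e<18$.

If (2) fails, then the values of the function on $\Delta$ form a nonconstant vector in $\{0,\ldots,q-1\}^{n+1}$. Since $q<p$, this vector defines a nonzero linear functional on $U$, and by \eqref{eq:cong} the functional vanishes on $\ell$. So the fraction of such lines is at most
$$q^{n+1}/p\le\frac{\sqrt n}5\Big(\frac{\sqrt{18}}5\Big)^n=o(1).\qedhere$$
\end{proof}

\subsection{The configuration associated with a typical line}

First we perturb the empty sphere around $\Delta$ until it meets a point that records $\ell$.

\begin{lemma}\label{lem:extra}
If $\ell$ is typical, then some nonzero function of $\cE(\Lambda_\ell)$ vanishes on $\Delta$ and at a point $g\in\Lambda_\ell\setminus\Lambda_0$.
\end{lemma}

\begin{proof}
Choose a coordinate $i$ that is not identically zero on $\ell$, and let $h=x_i(x_i-1)$. This function vanishes on $\Delta$ and is nonnegative on $\Lambda_0$. The lattice $\Lambda_\ell$ contains a point with $0<x_i<1$, where $h$ is negative. Since $f_0\in\cE(\Lambda_\ell)$, there is a largest $t\ge0$ with $f_0+th\in\cE(\Lambda_\ell)$.

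The zeros of $f_0+th$ in $\Lambda_0$ are exactly the points of $\Delta$. If there were no other zeros in $\Lambda_\ell$, then Lemma \ref{lem:perturb} would allow us to increase $t$.
\end{proof}

The set $\Delta\cup\{g\}$ generates $\Lambda_\ell$ because the index $p$ is prime. Apply Lemma \ref{lem:control} to this set. We get an affine surjection $\pi\colon H\to\rr^m$ and a perfect Delone polytope $D_\ell$ of the lattice $\pi(\Lambda_\ell)$. The tuple
$$\mathbf w(\ell)=\big(\pi(e_0),\ldots,\pi(e_n),\pi(g)\big)$$
consists of vertices of $D_\ell$, possibly repeated, and it generates $\pi(\Lambda_\ell)$. For each typical line we fix one such choice and write $m(\ell)=m$.

The \emph{width} of a polytope with respect to a lattice is the least length of its image under a nonconstant affine function with integer values on the lattice. By condition (2), the width of $D_\ell$ with respect to $\pi(\Lambda_\ell)$ is at least $q$. A Delone segment has width $1$, so $m(\ell)\ge2$ for large $n$.

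Two tuples have the same \emph{type} if an affine bijection between their affine hulls maps one to the other, preserving the order.

\begin{lemma}\label{lem:fraction}
Fix a type of dimension $m$. The typical lines $\ell$ for which $\mathbf w(\ell)$ has this type form at most a fraction $p^{1-m}$ of all lines.
\end{lemma}

\begin{proof}
We may assume that the type occurs. Represent it by a tuple $(w_0,\ldots,w_{n+1})$ that generates $\zz^m$. If $\mathbf w(\ell)$ has this type, then we can choose coordinates in which $\pi(e_i)=w_i$ for $i\le n$ and $\pi(\Lambda_\ell)=\zz^m$. By \eqref{eq:cong}, the line $\ell$ lies in the kernel of the map
$$U\to\ff_p^m,\qquad a\mapsto\sum_{i=0}^na_iw_i.$$
This map does not depend on $\ell$. Its image is spanned by the vectors $w_i-w_0$ with $i\le n$. Together with the single vector $w_{n+1}-w_0$ they span $\ff_p^m$, so the kernel has codimension at least $m-1$.
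\end{proof}

\section{Proof of the main results}\label{sec:main}

Both theorems will follow from a lower bound for the number $T_n$ of different types among the tuples $\mathbf w(\ell)$. We begin by showing that the projections $\pi$ rarely lose too many dimensions.

\begin{lemma}\label{lem:dimension}
For large $n$, at least half of all lines are typical and satisfy $m(\ell)>n/7$.
\end{lemma}

\begin{proof}
Let $2\le m\le n/7$. By Lemma \ref{lem:classical}, the vertices of an $m$-dimensional perfect polytope form at most $2^{m(n+2)}$ tuples of length $n+2$. By Lemma \ref{lem:fraction}, the typical lines with $m(\ell)=m$ form at most a fraction
\begin{equation}\label{eq:fraction}
N_m\,2^{m(n+2)}\,p^{1-m}
\end{equation}
of all lines. We estimate it by Lemma \ref{lem:upper} and the inequalities $m^2\le(m-1)(m+2)$ and $m\le2(m-1)$. The result is at most
\begin{multline*}
\exp\Big((m-1)\Big(3(m+2)\log n-\frac n2\log n+O(n)\Big)\Big)\\
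\le\exp\Big((m-1)\Big(-\frac n{14}\log n+O(n)\Big)\Big),
\end{multline*}
with absolute constants in the error terms. The sum of these bounds over $m\ge2$ tends to $0$. Lemma \ref{lem:typical} completes the proof.
\end{proof}

\begin{lemma}\label{lem:types}
We have $\log T_n\ge\frac1{14}n^2\log n-O(n^2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:fraction}, a type of dimension greater than $n/7$ serves at most a fraction $p^{1-n/7}$ of all lines. So Lemma \ref{lem:dimension} gives $T_n\ge\frac12p^{n/7-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is Lemma \ref{lem:upper}.

By Lemma \ref{lem:embed}, every polytope $D_\ell$ embeds in a perfect Delone polytope of dimension $n+6$. Hence each of the $T_n$ types is realized by $n+2$ vertices of such a polytope. One polytope has at most $2^{n+6}$ vertices, and therefore
$$N_{n+6}\ge T_n\,2^{-(n+6)(n+2)}.$$
The lower bound now follows from Lemma \ref{lem:types}.
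\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
We use the standard correspondence between hypermetrics and Delone polytopes \cite{DL}. Let $\Gamma_n=\{b\in\zz^n:\sum b_i=1\}$. The quadratic functions on the affine hull of $\Gamma_n$ that vanish at the $n$ basis vectors are exactly the functions $-\sum_{i<j}d_{ij}b_ib_j$. So $\HYP_n$ is the face of $\cE(\Gamma_n)$ formed by the functions that vanish at the basis vectors.

By Lemma \ref{lem:extreme}, an extreme ray of $\HYP_n$ is spanned by a function $\bar f\circ\pi$ whose base is a perfect polytope of dimension $m<n$. The base determines $\bar f$ up to a factor. The map $\pi$ is determined by the images of the basis vectors, which are vertices of the base. Hence
$$R_n\le\sum_{m<n}N_m\,2^{mn},$$
and the upper bound follows from Lemma \ref{lem:upper}.

Conversely, let $\mathbf w(\ell)=(w_0,\ldots,w_{n+1})$, and let $\bar f$ be the function of $D_\ell$. The tuple generates $\pi(\Lambda_\ell)$, so the map $b\mapsto\sum b_iw_i$ sends $\Gamma_{n+2}$ onto this lattice. Therefore $\bar f(\sum b_iw_i)$ belongs to $\HYP_{n+2}$ and has base $D_\ell$. By Lemma \ref{lem:extreme} it spans an extreme ray.

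The ray determines the type of $\mathbf w(\ell)$, since this tuple is the image of the basis modulo the kernel of the quadratic part. Thus $R_{n+2}\ge T_n$, and we apply Lemma \ref{lem:types}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

We finish with two consequences of the proof and with the questions it leaves open.

\subsection{Rigid lattices}
A Euclidean lattice is \emph{rigid} if its Delone decomposition determines the metric up to scaling. Rigid lattices are proposed in \cite{Gar} as natural test cases for the Voronoi conjecture, since each of them controls all of its perturbations.

A lattice with a perfect Delone polytope is rigid. An $n$-dimensional lattice has at most $n!$ translation classes of Delone polytopes, because their relative volumes are at least $1/n!$ and add up to $1$. So there are at least
$$N_n/n!\ge\exp\Big(\Big(\frac1{14}-o(1)\Big)n^2\log n\Big)$$
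pairwise nonsimilar rigid lattices of dimension $n$.

\subsection{Width}
The polytopes $D_\ell$ are not contained in a few consecutive lattice layers. By Lemma \ref{lem:dimension} and condition (2), for every large $n$ there is a perfect Delone polytope of dimension between $n/7$ and $n$ whose width is at least $\lfloor\sqrt n/5\rfloor$. Here the width is taken with respect to the lattice generated by the vertices.

\subsection{The constant}
We do not know whether $\log N_n/(n^2\log n)$ has a limit, and the constants $\frac1{14}$ and $3$ are unlikely to be sharp.

Along a subsequence the lower constant can be improved. By Lemma \ref{lem:dimension}, for every large $n$ some $m$ with $n/7<m\le n$ makes the quantity \eqref{eq:fraction} at least $\frac1{2n}$. For this $m$ we get $\log N_m\ge(\frac12-o(1))\,mn\log n$, and therefore
$$\limsup_{m\to\infty}\frac{\log N_m}{m^2\log m}\ge\frac12.$$
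The constant $\frac12$ would hold in all dimensions if one could show that $m(\ell)=(1-o(1))n$ for most lines. We have not been able to prove this.

\end{document}
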